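\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\X{\mathcal{X}}
\def\q{/\!\!/}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title[Gorenstein Character Varieties via a Nielsen Move]{Character Varieties of Nonabelian Free Groups are Gorenstein: a Proof by One Nielsen Move}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\X(F_g,G)$ be the character variety of a free group of rank $g$ in a connected reductive complex algebraic group $G$. We give a short proof of the theorem of Lawton and Manon that $\X(F_g,G)$ is Gorenstein for $g\geqslant 2$, and is factorial for all $g$ when the derived subgroup $DG$ is simply connected. A single commutator identity takes the place of toric degenerations. For $g\geqslant 2$ the proof also shows that $\X(F_g,G)$ is never locally factorial unless $DG$ is simply connected. The Gorenstein property was originally asserted for $g=1$ as well. There it fails for $G=\PGL_4(\C)$, and we determine exactly when it holds.
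\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive algebraic group over $\C$, with derived subgroup $DG$ and center $Z(G)$, and let $F_g$ be the free group on $g$ letters. A homomorphism $F_g\to G$ is a point of $G^g$, and $G$ acts on these points by simultaneous conjugation. The \emph{character variety} is the quotient $\X(F_g,G)=G^g\q G=\mathrm{Spec}\,\C[G^g]^G$, a normal affine variety which is usually singular.

Lawton and Manon \cite[Theorem 1.1]{LM} state that $\X(F_g,G)$ is Gorenstein for all $g\geqslant 1$, that it is factorial when $DG$ is simply connected, and that otherwise it can fail to be locally factorial. Related results are known for moduli of $G$--bundles on a curve (see \cite{BLS}) and for character varieties of closed surfaces (see \cite{HSS,Shu}).

The aim of this note is to give a short proof of their theorem. One correction is needed: \emph{the Gorenstein assertion is false for $g=1$}, as $G=\PGL_4(\C)$ shows (Example \ref{pgl}). The argument of \cite{LM} starts from a trivalent graph without leaves whose first Betti number is $g$. Such a graph has $2g-2$ vertices, so it exists only when $g\geqslant 2$. We prove the following.

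\begin{theorem}\label{main}
Let $G$ be a connected reductive complex algebraic group, and let $g\geqslant 1$.
\begin{enumerate}
\item If $DG$ is simply connected, then $\X(F_g,G)$ is factorial and Gorenstein.
\item If $g\geqslant 2$, then $\X(F_g,G)$ is Gorenstein, and its canonical module is free.
\item If $g\geqslant 2$ and $DG$ is not simply connected, then $\X(F_g,G)$ is not locally factorial, and hence not factorial.
\end{enumerate}
\end{theorem}

Proposition \ref{rankone} decides the Gorenstein property for every $G$ when $g=1$, so each case of the original statement is either proved or refuted here. Part (3) is shown in \cite{LM} for two examples with $g=2$. In the generality above it confirms \cite[Conjecture 2.8]{LM} for $g\geqslant 2$.

The substance of the theorem is part (2), and the idea is as follows. If $H$ is semisimple and simply connected, then $\X(F_g,H)$ is factorial and has only constant units. It therefore carries a volume form which is unique up to a scalar, so its automorphism group acts on this form through a character. Multiplying one generator by an element of $Z(H)$ is a commutator in the automorphism group, thanks to the Nielsen move $(h_1,h_2)\mapsto(h_1h_2,h_2)$. Hence $Z(H)^g$ fixes the form, which then descends to the character variety of any central quotient of $H$.

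The proof in \cite{LM}, the only earlier one we know for general $G$, also passes to a simply connected cover and uses symmetry to constrain the weight of a canonical generator. It does so on an auxiliary configuration space, and it needs Manon's toric degenerations \cite{Manon} of that space and of $\X(F_g,G)$, rational singularities of unipotent invariants, and Stanley's Hilbert series criterion. Su \cite{Su} has recently descended volume forms along central covers for relative character varieties, again with the help of a degeneration. Another approach would be to construct a form on an open set of irreducible characters, as in \cite{HP}, or to use Knop's work \cite{Knop} on canonical modules of invariant rings. This calls for estimates on the locus of representations with noncentral stabilizer, such as those of \cite{GLR}. We use no degeneration and no such estimate. Apart from textbook material, parts (1) and (2) rest only on the Hochster--Roberts theorem. The step we believe to be new is the use of the Nielsen move in Proposition \ref{key}.

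Factoriality is treated in Section \ref{ufd-sec}, and Section \ref{vol-sec} collects what we need about volume forms. Theorem \ref{main} is proved in Section \ref{proof-sec}, and Section \ref{one-sec} deals with $g=1$. All varieties are irreducible and defined over $\C$.

\section{Factoriality}\label{ufd-sec}

Recall that a normal affine variety is factorial exactly when all of its Weil divisors are principal, and that on a locally factorial variety they are all locally principal \cite[II.6.2, II.6.11]{Har}. This section follows the same route as \cite[Section 2]{LM}. Both of its ingredients are classical (see \cite{FI,Popov} and \cite[Theorem 3.17]{PV}), and we include the standard proofs.

\begin{lemma}\label{group}
If $DG$ is simply connected, then $G$ is a factorial variety.
\end{lemma}

\begin{proof}
Choose opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Let $\phi_1,\dots,\phi_r\colon\SL_2(\C)\to G$ be the homomorphisms attached to the simple roots, and put $s_j=\phi_j\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. By the Bruhat decomposition, $B^-B\cong U^-\times T\times U$ is open in $G$, and its complement is the union of the prime divisors $D_j=\overline{B^-s_jB}$. As $B^-B$ is factorial, it is enough to show that each $D_i$ is principal.

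Because $DG$ is simply connected, the fundamental weight $\varpi_i$ is a character of $T\cap DG$. Extend it to $T$, and let $v$ be a highest weight vector in the corresponding irreducible $G$--module. Let $\Delta(x)$ be the coefficient of $v$ in the weight decomposition of $xv$. Then $\Delta$ has no zero on $B^-B$. Under $\phi_j$ the vector $v$ generates the standard module if $j=i$ and the trivial module otherwise, so
\[
\Delta\left(\phi_j\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\right)=
\begin{cases}a&\text{if }j=i,\\ 1&\text{if }j\neq i.\end{cases}
\]
Thus $\Delta(s_j)\neq0$ for $j\neq i$, while $\Delta$ vanishes at $s_i$ with nonzero differential. Hence $\dv\Delta=D_i$.
\end{proof}

\begin{lemma}\label{units}
A nowhere vanishing regular function on a connected semisimple group is constant.
\end{lemma}

\begin{proof}
It is constant on every coset $xU_\alpha\cong\C$ of every root subgroup, and the root subgroups generate the group.
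\end{proof}

\begin{theorem}\label{ufd}
If $DG$ is simply connected, then $\X(F_g,G)$ is factorial.
\end{theorem}

\begin{proof}
By Lemma \ref{group} for the group $G^g$, the ring $R=\C[G^g]$ is factorial. Let $0\neq f\in R^G$, and let $p\in R$ divide $f$. If $f(x)\neq0$, then $h\mapsto p(hxh^{-1})$ has no zero on $DG$, so it is constant by Lemma \ref{units}. Such points $x$ are dense and $G=Z(G)\cdot DG$, so $p\in R^G$. Thus all factors in a prime factorization of $f$ in $R$ lie in $R^G$. The prime factors remain prime in $R^G$, since $pR\cap R^G=pR^G$.
\end{proof}

\section{Volume forms and the Gorenstein property}\label{vol-sec}

Let $V$ be a normal affine variety. A \emph{volume form} on $V$ is a nonzero rational differential form of top degree whose divisor is zero. Equivalently, it is regular and nowhere vanishing on the smooth locus. By normality, the ratio of two volume forms is a unit of $\C[V]$. A factorial $V$ always has a volume form: take any nonzero rational top form, and divide it by a rational function with the same divisor.

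\begin{lemma}\label{gor}
If $\X(F_g,G)$ has a volume form, then it is Gorenstein and its canonical module is free.
\end{lemma}

\begin{proof}
The Hochster--Roberts theorem \cite{HR} says that the quotient of a smooth affine variety by a reductive group is Cohen--Macaulay. The canonical module of a normal Cohen--Macaulay affine variety consists of the top forms that are regular on the smooth locus (see \cite[Proposition 5.75]{KM}), so a volume form generates it freely. A Cohen--Macaulay ring with free canonical module is Gorenstein \cite[Theorem 3.3.7]{BH}.
\end{proof}

The next lemma is a familiar geometric version of a theorem of Watanabe \cite{Wat}.

\begin{lemma}\label{descent}
Let a finite group $A$ act on a normal affine variety $V$, fixing a volume form $\omega$. Then $V/A$ has a volume form, and $\pi\colon V\to V/A$ has ramification index $1$ along every prime divisor.
\end{lemma}

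\begin{proof}
Let $\eta_0$ be a nonzero rational top form on $V/A$. The ratio $\omega/\pi^*\eta_0$ lies in $\C(V)^A=\C(V/A)$, so $\omega=\pi^*\eta$ for a rational top form $\eta$ on $V/A$. Let $D\subset V/A$ be a prime divisor, and let $E$ be a prime divisor over $D$, with ramification index $e\geqslant1$. The Hurwitz formula gives
\[
0=\ord_E\omega=e\cdot\ord_D\eta+e-1.
\]
Thus $e\,(\ord_D\eta+1)=1$, which forces $e=1$ and $\ord_D\eta=0$.
\end{proof}

\section{Character varieties of nonabelian free groups are Gorenstein}\label{proof-sec}

Theorem \ref{ufd} and Lemma \ref{gor} already give part (1) of Theorem \ref{main}. For the other parts, let $H$ be the simply connected cover of $DG$, and let $S$ be the torus $Z(G)^\circ$. Then $G=(H\times S)/K$ for a finite subgroup $K\subset Z(H)\times S$. Entrywise multiplication by central elements commutes with conjugation. Taking invariants under these two actions in either order, we get
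\begin{equation}\label{cover}
\X(F_g,G)=(Y\times S^g)/K^g,\qquad\text{where } Y=\X(F_g,H).
\end{equation}
By Theorem \ref{ufd}, $Y$ has a volume form $\omega$.

\subsection{The center fixes the volume form}

\begin{proposition}\label{key}
If $g\geqslant2$, then $\omega$ is fixed by $Z(H)^g$.
\end{proposition}

\begin{proof}
The units of $\C[Y]\subset\C[H^g]$ are constant by Lemma \ref{units}. Any automorphism $\sigma$ of $Y$ therefore satisfies $\sigma^*\omega=\chi(\sigma)\,\omega$ for a scalar $\chi(\sigma)$, and $\chi\colon\mathrm{Aut}(Y)\to\C^*$ is a homomorphism.

Fix $z\in Z(H)$, and let $m_i$ multiply the $i$th entry of $(h_1,\dots,h_g)\in H^g$ by $z$. Given $i$, choose $j\neq i$, and let $\tau$ be the Nielsen move which replaces $h_i$ by $h_ih_j$ and keeps the other entries. These automorphisms of the variety $H^g$ commute with conjugation, so they act on $Y$. We have
\begin{equation}\label{nielsen}
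\tau\circ m_j=m_i\circ m_j\circ\tau,
\end{equation}
since both sides send $(h_i,h_j)$ to $(zh_ih_j,\,zh_j)$. Applying $\chi$ to \eqref{nielsen} gives $\chi(m_i)=1$. As $i$ and $z$ vary, the $m_i$ generate $Z(H)^g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\nu$ be a translation invariant volume form on the torus $S^g$. By Proposition \ref{key}, the volume form $\omega\wedge\nu$ on $Y\times S^g$ is fixed by $Z(H)^g\times S^g$, and so by $K^g$. By \eqref{cover} and Lemma \ref{descent}, $\X(F_g,G)$ has a volume form. Now apply Lemma \ref{gor}.
\end{proof}

\subsection{Failure of local factoriality}

Let $\varpi_1,\dots,\varpi_r$ be the fundamental weights of $H$, and let $t_1,\dots,t_r$ be the traces of the corresponding irreducible representations. The class functions on $H$ form a polynomial ring in the $t_i$ \cite[Theorem 6.1]{St}. That is,
\begin{equation}\label{steinberg}
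(t_1,\dots,t_r)\colon H\q H\xrightarrow{\ \sim\ }\C^r,\qquad\text{and}\quad t_i(zh)=\varpi_i(z)\,t_i(h)\ \text{ for } z\in Z(H).
\end{equation}
Let $P$ be the kernel of $H\to DG$, which we identify with $K\cap(H\times 1)$. It acts faithfully on $\C^r$, because the $\varpi_i$ generate the character group of a maximal torus of $H$.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Since $P\neq1$, there are $z\in P$ and $i$ with $\varpi_i(z)\neq1$. Put $\gamma=(z,1,\dots,1)\in K^g$. By \eqref{steinberg} there is an $h\in H$ at which all the $t_j$ vanish, and every class function takes the same value at $h$ and $zh$. Any element of $\C[Y]$ restricts to a class function on $H\times1\times\dots\times1$. So $\gamma$ fixes the point $p=([h,1,\dots,1],1)$ of $Y\times S^g$.

Let $\pi\colon Y\times S^g\to\X(F_g,G)$ be the quotient map, and let $f=t_i(h_1)$, viewed as a function on $Y\times S^g$. The group $K^g$ multiplies $f$ by scalars, so $\dv f$ is invariant. This group is transitive on the prime divisors over a given one, and all ramification indices are $1$ by Lemma \ref{descent} applied to $\omega\wedge\nu$. Hence $\dv f=\pi^*D$ for a Weil divisor $D$ on $\X(F_g,G)$.

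Suppose $D$ has a local equation $b$ near $\pi(p)$. By normality, $u=f/\pi^*b$ is regular and nonzero at $p$. But $u(p)=u(\gamma p)=\varpi_i(z)\,u(p)$, a contradiction. So $D$ is not locally principal.
\end{proof}

\begin{example}
For $H=\SL_2(\C)$ and $g=2$, the traces $x,y,w$ of $h_1,h_2,h_1h_2$ give the classical identification $Y\cong\C^3$, and $\omega=dx\wedge dy\wedge dw$. Each element of $Z(H)^2$ changes an even number of signs, in agreement with Proposition \ref{key}. The quotient $\X(F_2,\PGL_2(\C))$ is the hypersurface $\mathrm{Spec}\,\C[x^2,y^2,w^2,xyw]$ considered in \cite[Example 2.6]{LM}. In the last proof $f=x$ and $p=(0,2,0)$.
\end{example}

\section{The free group of rank one}\label{one-sec}

When $g=1$ there is no second generator with which to form $\tau$, and the conclusion of Proposition \ref{key} can fail. By \eqref{steinberg}, $\omega$ is a multiple of $dt_1\wedge\dots\wedge dt_r$, on which $Z(H)$ acts by $\prod_i\varpi_i$. For adjoint $G$ the rings $\C[G]^G$ are the multiplicative invariants of root lattices, whose structure is well known (see \cite{Lorenz,Hamm}).

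We read off the Gorenstein property from Watanabe's theorem \cite{Wat}: if a finite subgroup $A\subset\GL_r(\C)$ contains no pseudo-reflection, then $\C^r/A$ is Gorenstein if and only if $A\subset\SL_r(\C)$. Let $P_i$ be the group of all $z\in P$ with $\varpi_j(z)=1$ for every $j\neq i$, and let $e_i$ be its order.

\begin{proposition}\label{rankone}
The variety $\X(F_1,G)$ is Gorenstein if and only if $\prod_{i=1}^r\varpi_i(z)^{e_i}=1$ for all $z\in P$.
\end{proposition}

\begin{proof}
By \eqref{cover} and \eqref{steinberg}, $\X(F_1,G)$ is the quotient of $(\C^r/P)\times S$ by $K/P$. This group acts freely on $S$, so the quotient map is \'etale. The Gorenstein property ascends and descends along smooth surjections \cite[Theorem 23.4]{Mat}. Hence $\X(F_1,G)$ is Gorenstein if and only if $\C^r/P$ is.

The weight $\varpi_i$ identifies $P_i$ with the group of $e_i$th roots of unity. So, for $Q=P_1\cdots P_r$, the quotient $\C^r/Q$ is an affine space with coordinates $t_1^{e_1},\dots,t_r^{e_r}$. Suppose $z\in P$ fixes $t_j^{e_j}$ for all $j\neq i$. Multiplying $z$ by suitable elements of these $P_j$ moves it into $P_i$, so $z\in Q$. Thus $P/Q$ acts on $\C^r/Q$ faithfully and without pseudo-reflections. The determinant of $z$ in this action is $\prod_i\varpi_i(z)^{e_i}$, and Watanabe's theorem finishes the proof.
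\end{proof}

\begin{example}\label{pgl}
For $G=\PGL_n(\C)$, the group $P$ consists of the $n$th roots of unity, and $\varpi_i(\zeta)=\zeta^i$. If $n\geqslant3$, then $\varpi_1$ and $\varpi_{n-1}$ are distinct and both faithful on $P$, so every $e_i$ equals $1$. The product in Proposition \ref{rankone} is then $\zeta^{n(n-1)/2}$. Hence, for $n\geqslant 3$, the variety $\X(F_1,\PGL_n(\C))$ is Gorenstein exactly when $n$ is odd.

The case $n=4$ can be checked by hand. Let $a,b,c$ be the traces of $h\in\SL_4(\C)$ on $\C^4$, $\wedge^2\C^4$ and $\wedge^3\C^4$. The coordinate ring of $\X(F_1,\PGL_4(\C))$ is spanned by the monomials $a^ib^jc^k$ with $4\mid i+2j+3k$. It is free over $\C[a^4,b^2,c^4]$ with basis
\[
1,\quad ac,\quad a^2c^2,\quad a^2b,\quad bc^2,\quad a^3c^3,\quad a^3bc,\quad abc^3.
\]
None of the last three monomials divides another member of this list. All three therefore lie in the socle of the quotient by the regular sequence $a^4,b^2,c^4$. For a Gorenstein ring this socle would be one-dimensional.

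Finally, $\X(F_1,\PGL_2(\C))\cong\C$ is factorial. So the hypothesis $g\geqslant2$ cannot be removed from either part (2) or part (3) of Theorem \ref{main}.
\end{example}

\begin{thebibliography}{HSS21}

\bibitem[BLS98]{BLS}
A.~Beauville, Y.~Laszlo, and C.~Sorger, \emph{The Picard group of the moduli of $G$-bundles on a curve}, Compositio Math. \textbf{112} (1998), 183--216.

\bibitem[BH93]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[FI73]{FI}
R.~Fossum and B.~Iversen, \emph{On Picard groups of algebraic fibre spaces}, J. Pure Appl. Algebra \textbf{3} (1973), 269--280.

\bibitem[GLR19]{GLR}
C.~Gu\'erin, S.~Lawton, and D.~Ramras, \emph{Bad representations and homotopy of character varieties}, arXiv:1908.02915.

\bibitem[Ham14]{Hamm}
J.~Hamm, \emph{Multiplicative invariants of root lattices}, arXiv:1409.0453.

\bibitem[Har77]{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

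\bibitem[HSS21]{HSS}
H.-C.~Herbig, G.~W.~Schwarz, and C.~Seaton, \emph{When does the zero fiber of the moment map have rational singularities?}, arXiv:2108.07306.

\bibitem[HP18]{HP}
M.~Heusener and J.~Porti, \emph{Holomorphic volume forms on representation varieties of surfaces with boundary}, arXiv:1804.07504.

\bibitem[HR74]{HR}
M.~Hochster and J.~L.~Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay}, Advances in Math. \textbf{13} (1974), 115--175.

\bibitem[Kno89]{Knop}
F.~Knop, \emph{Der kanonische Modul eines Invariantenrings}, J. Algebra \textbf{127} (1989), 40--54.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LM16]{LM}
S.~Lawton and C.~Manon, \emph{Character varieties of free groups are Gorenstein but not always factorial}, J. Algebra \textbf{456} (2016), 278--293. Numbering as in arXiv:1504.01210.

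\bibitem[Lor05]{Lorenz}
M.~Lorenz, \emph{Multiplicative invariant theory}, Springer, 2005.

\bibitem[Man16]{Manon}
C.~Manon, \emph{Newton--Okounkov polyhedra for character varieties and configuration spaces}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5979--6003.

\bibitem[Mat86]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Pop74]{Popov}
V.~L.~Popov, \emph{Picard groups of homogeneous spaces of linear algebraic groups and one-dimensional homogeneous vector bundles}, Math. USSR-Izv. \textbf{8} (1974), 301--327.

\bibitem[PV94]{PV}
V.~L.~Popov and E.~B.~Vinberg, \emph{Invariant theory}, Algebraic geometry IV, Encyclopaedia Math. Sci., vol.~55, Springer, 1994.

\bibitem[Shu24]{Shu}
C.~Shu, \emph{Singularities of character varieties}, arXiv:2412.03436.

\bibitem[Ste65]{St}
R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

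\bibitem[Su26]{Su}
T.~Su, \emph{Log Calabi--Yau compactifications of relative character varieties}, arXiv:2611.39056.

\bibitem[Wat74]{Wat}
K.~Watanabe, \emph{Certain invariant subrings are Gorenstein. I, II}, Osaka J. Math. \textbf{11} (1974), 1--8 and 379--388.

\end{thebibliography}

\end{document}
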